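\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KKT}{\mathrm{KKT}}

\begin{document}
\title{A complexity dichotomy for linearly-constrained optimization without differentiability on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linearly constrained problems whose objective is a sum of a convex quadratic, smooth losses, and separable penalties that need not be differentiable at zero. Interior point methods move from a given point down to an $\eps$-KKT point in a number of iterations polynomial in $1/\eps$. We determine, for every fixed finite family of losses and penalties under mild regularity assumptions, whether this can be done in time polynomial in the input length and $\log(1/\eps)$. Two kinds of families are tractable. The first consists of convex functions. In the second, every fourth directional derivative is nonpositive and every penalty has infinite slope at zero; here even a strict local minimizer can be approximated in polynomial time. For every other family, both the first-order and the second-order problem are PLS-complete. For example, any cubic polynomial with an $\ell_p$ penalty, $0<p<1$, is tractable over polytopes, whereas smoothing the penalty or using the logistic loss makes the problem PLS-complete. The proof also shows that finding a KKT point of a box-constrained quadratic program below a given point is PLS-hard.
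\end{abstract}

\section{Introduction}

This paper concerns the local solution of
\begin{equation}\label{linp}
\begin{array}{ll}\mbox{Minimize}&f(x),\\
\mbox{subject to}&\A x=\bb,\ x\geq 0,\end{array}
\end{equation}
with $\A\in\R^{m\times n}$ and an objective of the form
\begin{equation}\label{obj}
f(x)=q(x)+\sum_{j}\lambda'_jh_j(B_jx+c_j)+\sum_{i=1}^n\lambda_i\varphi_i(x_i).
\end{equation}
Here $q$ is a convex quadratic, the weights $\lambda_j',\lambda_i$ are positive, the $h_j$ are smooth losses, and the penalties $\varphi_i$ are smooth except possibly at zero. Sparse estimation is the main source of such problems. Typical penalties are $t^p$ with $0<p<1$, the logarithmic penalty, SCAD \cite{scad} and MCP \cite{mcp}.

Global minimization is strongly NP-hard for all of these penalties \cite{cgwy,concave}, so algorithms aim at stationary points. Haeser, Liu and Ye \cite{hly}, following Bian, Chen and Ye \cite{bcy}, introduced first- and second-order conditions for \eqref{linp} that need no derivative on the boundary. Under scaled smoothness assumptions, their interior trust-region methods have iteration bounds of $O(\eps^{-2})$, $O(\eps^{-3/2})$ and $O(\eps^{-3})$, according to the order of the method and of the condition. Such bounds are exponential in the number of correct digits, and they do not distinguish one penalty from another. For convex problems the cost is polynomial in the number of digits. For which losses and penalties does \eqref{linp} share this property?

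We give a complete answer. Fix a finite family $\Gamma$ of losses and penalties, and ask for an $\eps$-KKT point that is no worse, up to $\eps$, than a given starting point. Theorem \ref{main} shows that this takes polynomial time if
\begin{itemize}
\item all members of $\Gamma$ are convex, or
\item all members have nonpositive fourth derivative along every line, and all penalties have slope $+\infty$ at zero.
\end{itemize}
In every other case the problem is complete for the class PLS of local search problems \cite{jpy}. The same criterion governs second-order points. Thus, unless all of PLS can be solved in polynomial time, convexity has exactly one tractable alternative in this model, and that alternative \emph{requires} non-differentiability on the boundary. The penalty $t^p$ is tractable, for instance, while its usual smoothing $(t+\mu)^p-\mu^p$ is PLS-complete for each fixed rational $\mu>0$.

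Earlier results on high accuracy concern particular classes. Finding a local minimizer of a quadratic program is NP-hard \cite{az1}, and finding a KKT point is complete for the subclass CLS of PLS \cite{fghs}. Both tasks are polynomial with one negative eigenvalue and hard with two \cite{kpp2}. For functions given by general circuits or Turing machines, PLS-completeness is known for unconstrained stationary points \cite{hz} and constrained second-order points \cite{kpp1}. Local minima of unconstrained cubics can be found by semidefinite programming \cite{az2}. For $\sum_ix_i^p$ alone, every vertex is a local minimizer \cite{gjy}, and for least squares with this penalty, local minimizers satisfy the second-order sufficient condition \cite{hlmy}. A dichotomy between polynomial time and PLS-completeness is known for Boolean constraint satisfaction \cite{cc}. We know of no earlier classification for continuous local optimization.

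Our algorithm uses the principle ``convex until proven guilty'' of \cite{cdhs}, in the cutting plane form of Hinder \cite{hinder}, with line searches through the query points as in \cite{bl}. In \cite{cdhs,hinder}, a violation of convexity yields a small decrease of the objective. Here the sign of the fourth derivative turns it into a move to a smaller face, which can happen only $n$ times. Our hardness proof uses a variant of the quadratic gate of \cite{fghs}.

Section 2 defines the problems and states the dichotomy. Section 3 contains the algorithms, Section 4 the hardness proofs, and Section 5 some closing comments.\\

{\bf Notation.} We write $\Omega$ for the feasible set of \eqref{linp}, $e_i$ for the coordinate vectors and $\|\cdot\|$ for the Euclidean or operator norm. Running times count bit operations, and all numbers, including $\eps$, are written in binary. The letter $K$ denotes a positive integer that is computable in polynomial time from the quantities already fixed. It may change from line to line, but never depends on parameters chosen later. A parameter that is chosen ``small enough'' or ``large enough'' is a power of two with polynomially many bits.

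\section{Optimality Condition and the Dichotomy}

\subsection{The Problem Class}

A \emph{loss} is a $C^5$ function $h:\R^k\to\R$, for some $k$. A \emph{penalty} is a continuous function $\varphi:[0,\infty)\to\R$ that is $C^5$ on $(0,\infty)$, with $\varphi(0)=0$. We set $\varphi'(0):=\liminf_{t\downarrow0}\varphi'(t)\in[-\infty,+\infty]$. An unpenalized variable corresponds to the penalty $0$. Throughout, $\Gamma$ is a fixed finite family of losses and penalties that contains at least one penalty and satisfies the following.

\medskip
{\bf\noindent Assumption 1:}
\begin{enumerate}
\item[(a)] There are $C\geq1$ and $\kappa\in(0,1]$ such that, for $j=0,\dots,3$, all $w$ and all $t>0$,
\[\|D^jh(w)\|\leq C(1+\|w\|)^C,\qquad t^j|\varphi^{(j)}(t)|\leq Ct^\kappa(1+t)^C.\]
\item[(b)] At a rational point (positive, for a penalty), each member and its derivatives up to order four can be computed within $2^{-l}$ in time polynomial in $l$ and the length of the point.
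\end{enumerate}
By (a), the penalties are H\"older continuous with exponent $\kappa$ on bounded intervals.

An \emph{instance over $\Gamma$} consists of rational data for \eqref{linp}--\eqref{obj} with all $h_j,\varphi_i\in\Gamma$, a rational point $x^0\in\Omega$, and rationals $\eps\in(0,1]$ and $R\geq1$. It is promised that $\Omega$ contains a positive vector and that
\begin{equation}\label{level}
x\in\Omega,\quad f(x)\leq f(x^0)+1\quad\Longrightarrow\quad\|x\|_\infty\leq R.
\end{equation}

\subsection{Perturbed Stationary Points and the Main Theorem}

We use the conditions of \cite[Propositions 1 and 2]{hly}, extended to boundary points.

\begin{definition}
A point $x\in\Omega$ with support $I$ is an \emph{$\eps$-KKT point} if, for some $y\in\R^m$, the vector $s:=\nabla f(x)+\A^\top y$ satisfies
\[s_i\geq-\eps\ \text{ for all }i,\qquad |x_is_i|\leq\eps\ \text{ for }i\in I.\]
It is an \emph{$\eps$-KKT2 point} if also $v^\top\nabla^2f(x)v\geq-\eps\sum_{i\in I}(v_i/x_i)^2$ for all $v$ supported on $I$ with $\A v=0$.
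\end{definition}

The problem $\KKT(\Gamma)$ asks, given an instance over $\Gamma$, for a rational $\eps$-KKT point with
\begin{equation}\label{descent}
f(x)\leq f(x^0)+\eps.
\end{equation}
The problem $\KKT2(\Gamma)$ asks for such an $\eps$-KKT2 point. Condition \eqref{descent} is what a descent method provides. It is also needed to make the question meaningful: with the penalty $t^p$, every vertex of $\Omega$ is a local minimizer, whatever the loss.

\begin{definition}
A function $g$ is \emph{4-concave} if $D^4g(w)[v,v,v,v]\leq0$ for all $v$ and all $w$ in the interior of its domain. The family $\Gamma$ is \emph{convex} if all its members are convex. It is \emph{steep} if all its members are 4-concave and all its penalties have $\varphi'(0)=+\infty$.
\end{definition}

\begin{theorem}\label{main}
Let $\Gamma$ satisfy Assumption 1.
\begin{enumerate}
\item[i)] If $\Gamma$ is convex or steep, then $\KKT(\Gamma)$ and $\KKT2(\Gamma)$ can be solved in deterministic polynomial time. If $\Gamma$ is steep, the output is moreover within distance $\eps$ of a strict local minimizer of \eqref{linp} that has the same support and satisfies \eqref{descent}.
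\item[ii)] Otherwise both problems are PLS-complete, even when all weights equal one. If the members of $\Gamma$ are bounded below, this remains true without equality constraints.
\end{enumerate}
\end{theorem}

Since instances carry a promise, PLS-complete means here that there are polynomial-time reductions to and from a PLS-complete problem. Theorem \ref{main} follows from Theorems \ref{steep}, \ref{convex} and \ref{hard} below. We first record what it says about familiar models.

\begin{corollary}\label{cor}
Fix rationals $p\in(0,1)$, $r>0$ and $\mu>0$.
\begin{enumerate}
\item[(a)] The conclusions for steep families hold for $H(x)+\sum_i\lambda_i\varphi(x_i)$, where $H$ is any polynomial of degree at most three given in the input, and $\varphi(t)$ is $t^p$, $\log(1+t^p)$, $t^p/(1+t^p)$ or $-t\log t$.
\item[(b)] $\KKT(\{\varphi\})$ is PLS-complete for every nonconvex penalty with $\varphi'(0)<\infty$. Examples are $\log(1+t)$, $t/(1+t)$ and $(t+\mu)^p-\mu^p$.
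\item[(c)] $\KKT(\{h,\varphi\})$ is PLS-complete whenever $\varphi$ is nonconvex and the loss $h$ is bounded below and not quadratic. An example is the logistic loss with the penalty $t^p$.
\item[(d)] $\KKT(\{t^p+t^r\})$ is polynomial if $r\in(0,1]\cup[2,3]$, and PLS-complete otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), a cubic is an affine function plus a linear combination of squares and cubes of linear forms, so it can be written with $q$ and the 4-concave losses $-t^2$ and $t^3$. The first three penalties are compositions of Bernstein functions, so their derivatives are completely monotone \cite{ssv}. The last has fourth derivative $-2/t^3$. Part (b) is immediate.

For (c), suppose that $h$ is 4-concave. Along any line its second derivative is concave, so it is constant or tends to $-\infty$ at one end. The lower bound on $h$ excludes the latter. Hence $h$ is quadratic, a contradiction.

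For (d), the penalty is nonconvex with infinite slope at zero. Its fourth derivative is negative if $r(r-1)(r-2)(r-3)\leq0$, and is positive for large $t$ otherwise.
\end{proof}

\subsection{Sufficient Conditions on a Face}\label{face}

Let $I\neq\emptyset$ be the support of a point of $\Omega\cap[0,2R]^n$. By linear programming, we compute a point $x^c\in\Omega\cap[0,2R]^n$ supported on $I$ that maximizes $\zeta:=\min_{i\in I}x^c_i>0$. Choose a maximal independent set of columns of $\A_I$, and use the other $d$ variables in $I$ as coordinates. Then
\[\pi(u):=x^c+Zu,\qquad u\in\R^d,\]
parametrizes the solutions of $\A x=\bb$ supported on $I$, and $Z$ contains an identity block. Fix an integer $\beta\geq\max\{1,\|Z\|\}$. These objects have length polynomial in that of $(\A,\bb,R)$, uniformly in $I$. For $\tau>0$, the polytope
\[U_\tau:=\{u\mid \tau\leq\pi(u)_i\leq2R\text{ for }i\in I\}\]
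lies in the ball of radius $D:=2Rn$ about the origin. For any $g\in\R^I$, choosing $y$ to annihilate the basic components gives
\begin{equation}\label{mult}
|g_i+(\A^\top y)_i|\leq\|Z^\top g\|,\qquad i\in I.
\end{equation}

\begin{lemma}\label{lift}
Suppose that all penalties have $\varphi'(0)=+\infty$. If $x^*\in\Omega$ has support $I$ and is a strict local minimizer among the feasible points supported on $I$, then it is a strict local minimizer of \eqref{linp}.
\end{lemma}

\begin{proof}
Take $x\in\Omega$ near $x^*$, and let $r:=\sum_{i\notin I}x_i$. The vector $\A_{I^c}x_{I^c}=\A_I(x^*_I-x_I)$ lies in the range of $\A_I$. Hence there is $x'\in\Omega$ with support $I$ and $\|x-x'\|=O(r)$. Apart from the penalties with $i\notin I$, the objective is Lipschitz near $x^*$, while $\varphi_i(t)/t\to\infty$ as $t\downarrow0$. Thus $f(x)\geq f(x')+r\geq f(x^*)+r$ for $x$ close enough to $x^*$. If $r=0$, the hypothesis applies directly.
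\end{proof}

\section{Algorithms and Computational Complexity for the Tractable Families}

The sign of the fourth derivative enters the algorithm only through the following fact.

\begin{lemma}\label{line}
Let $g$ be $C^2$ on $[a,b]\ni0$, with $g''$ concave. If $g'(0)\geq0$ and $g(t_1)<g(0)$ for some $t_1\in(0,b]$, then $\min\{g(a),g(b)\}\leq g(0)$.
\end{lemma}

\begin{proof}
If $g''\leq0$ on $[a,0]$, then $g(a)\leq g(0)+g'(0)a\leq g(0)$. Otherwise $g''(t_0)>0$ for some $t_0\leq0$. By the mean value theorem there are $0<s'<s<t_1$ with $g'(s)<0$ and $g''(s')<0$. Concavity of $g''$ gives $g''<0$ on $[s',b]$. Hence $g'<0$ on $[s,b]$, and $g(b)\leq g(t_1)<g(0)$.
\end{proof}

We also use the central-cut ellipsoid method \cite[Theorem 3.2.1]{gls}, in the following form. For $d=1$ it is bisection.

\begin{lemma}\label{ell}
Given $d$ and rationals $D\geq r>0$, there is a polynomial-time procedure with $N=\mathrm{poly}(d,\log(2D/r))$ rounds and the following property. In round $k$ it produces a rational point $y^k$, with $y^1=0$, and receives an arbitrary rational vector $c^k\neq0$. The lengths of the $y^k$ are polynomially bounded independently of the replies, and the set
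\[\{u\in\R^d\mid\|u\|\leq D,\ (c^k)^\top(u-y^k)\leq0\text{ for all }k\}\]
contains no ball of radius $r$.
\end{lemma}

\subsection{Complexity Analysis for Descent Inside a Face}

{\bf\noindent Assumption 2:} The set $U\subset\R^d$ is a rational polytope with nonempty interior, contained in the ball of radius $D\geq1$ about the origin. The function $F$ is $C^4$ near $U$, and is convex or 4-concave on $U$. It satisfies $\|\nabla F\|,\|\nabla^2F\|\leq M$ on $U$ for a given $M\geq1$, and $F$ and $\nabla F$ can be approximated in polynomial time.

\medskip
Given a rational $u^0\in U$ and $\eta\in(0,1]$, put $\gamma:=\eta^2/(192M)$, take $N$ from Lemma \ref{ell} with $r:=\gamma/(Md)$, and put
\[\delta:=\frac{\eta\gamma}{32ND^2M}.\]
A point of $U$ is \emph{near the boundary} if its distance to $\partial U$ is at most $\eta$.

\begin{algorithm}[ht]
\caption{Descent along lines through ellipsoid centers}\label{alg}
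\begin{description}
\item[Step 1.] If $u^0$ is near the boundary, return it. Let $k:=1$.
\item[Step 2.] Obtain $y^k$ from Lemma \ref{ell}. If $\|y^k\|>D$, let $c^k:=y^k$ and $u^k:=u^{k-1}$, and go to Step 4.
\item[Step 3.] Round $u^{k-1}$ to a point $\bar u$ of a fixed dyadic grid, with error at most $\delta/M$. On a line through $\bar u$ and $y^k$, find $u^k\in U$ with $F(u^k)\leq F(\bar u)+\delta$ that is near the boundary, or at which the slope of $F$ along the line is at most $\delta$ in absolute value. In the first case, return $u^k$. Otherwise compute $c^k$ with $\|c^k-\nabla F(u^k)\|\leq\delta$, and return $u^k$ if $\|c^k\|\leq\eta/2$.
\item[Step 4.] Reply with $c^k$. If $k<N$, let $k:=k+1$ and go to Step 2.
\item[Step 5.] Let $c$ be the last vector computed in Step 3. Move from $u^N$ along $-c$, by a distance between $\eta/(8M)$ and $\eta/(4M)$, to a rational point $w$. Find $z\in\{w\pm(\gamma/M)e_i\}$ and $k$ with $(c^k)^\top(z-y^k)>0$. Return the endpoint of the chord of $U$ through $u^k$ and $z$ at which $F$, computed within $\delta$, is smaller.
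\end{description}
\end{algorithm}

\begin{proposition}\label{core}
Under Assumption 2, Algorithm \ref{alg} runs in polynomial time. It returns $u\in U$ with $F(u)\leq F(u^0)+\eta$ such that $u$ is near the boundary or $\|\nabla F(u)\|\leq\eta$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We describe the line search. Let $\chi:=\delta/(5M)$. On the chord, take a uniform rational grid through $\bar u$ with spacing in $[\chi/2,\chi]$. Let $\tilde F$ be a fixed approximation of $F$ with error at most $\chi^2$. If one of the two extreme grid points has $\tilde F\leq\tilde F(\bar u)$, we take it, since it is near the boundary.

Otherwise we have three grid points of which the middle one has the least value. Probe the midpoint of the longer of the two intervals, retain a triple with the same property, and repeat. After $O(\log(D/\chi))$ probes we reach a grid point whose value $\tilde F$ is at most $\tilde F(\bar u)$ and at most that of both neighbors. By Taylor's formula, the slope there is at most $4\chi+M\chi/2\leq\delta$ in absolute value. Also, $F$ has increased by at most $2\chi^2\leq\delta$.

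The rounding keeps the lengths of all numbers polynomially bounded. Each round increases $F$ by at most $2\delta$, and $2N\delta\leq\min\{\gamma,\eta/16\}$. The claim follows if the algorithm returns before its last step.

{\bf Step 2.} We show that the pair $(z,k)$ exists. Let $\ell:=\|w-u^N\|$. Since $\|c\|>\eta/2$ and $\delta\leq\eta/4$,
\[F(w)\leq F(u^N)-\ell\eta/4+M\ell^2/2\leq F(u^N)-\ell\eta/8\leq F(u^N)-3\gamma.\]
The $2d$ candidates for $z$ are within $\eta$ of $u^N$, so they lie in $U$. They satisfy
\begin{equation}\label{low}
F(z)\leq F(u^N)-2\gamma\leq F(u^k)-\gamma\qquad\text{for all }k.
\end{equation}
Their convex hull contains a ball of radius $r$, so one of them violates some cut $k$ by Lemma \ref{ell}. The cuts with $\|y^k\|>D$ are valid on $U$, so this cut comes from a line search.

{\bf Step 3.} For this pair,
\[\nabla F(u^k)^\top(z-u^k)=\nabla F(u^k)^\top(z-y^k)+\nabla F(u^k)^\top(y^k-u^k)\geq-4D\delta.\]
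Let $g(t):=F(u^k+t(z-u^k))+4D\delta t$. Then $g'(0)\geq0$, and $g(1)<g(0)$ by \eqref{low}, because $4D\delta<\gamma$. This is impossible if $F$ is convex. If $F$ is 4-concave, Lemma \ref{line} gives an endpoint $t$ of the chord with $g(t)\leq g(0)$. By \eqref{low} we have $\|z-u^k\|\geq\gamma/M$, so $|t|\leq2DM/\gamma$. The value of $F$ at that endpoint is therefore at most $F(u^k)+8D^2M\delta/\gamma\leq F(u^k)+\eta/4$. The returned point lies on $\partial U$ and has value at most $F(u^0)+\eta/16+\eta/4+2\delta\leq F(u^0)+\eta$.
\end{proof}

\subsection{Complexity Estimate for Steep Families}

\begin{theorem}\label{steep}
If $\Gamma$ is steep, one can compute in polynomial time a solution $x$ of $\KKT2(\Gamma)$ that is within distance $\eps$ of a strict local minimizer $x^*$ with the same support and $f(x^*)\leq f(x)$.
\end{theorem}

\begin{proof}
Let $\omega:=\eps/(4n+4)$. We proceed in phases, starting from $x^0$. Each phase increases $f$ by at most $4\omega$, and either stops or reduces the support. There are thus at most $n+1$ phases. All current points satisfy \eqref{descent}, so their coordinates are at most $R$.

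Consider a phase that starts at $x$, with support $I$. If $x$ is a vertex of $\Omega$, we stop; it has the required properties by \eqref{mult} and Lemma \ref{lift}. Otherwise we use the coordinates of Section \ref{face}, with $d\geq1$. The function $F:=f\circ\pi$ is 4-concave.

{\bf Step 1.} By H\"older continuity, choose $\tau\leq\zeta/6$ small enough that
\begin{equation}\label{holder}
x',x''\in[0,2R]^n,\quad \|x'-x''\|_\infty\leq6R\tau/\zeta\quad\Longrightarrow\quad|f(x')-f(x'')|\leq\omega.
\end{equation}
By Assumption 1(a), we can compute a bound $M\geq1$ for the first three derivatives of $F$ on $\{u\mid\tau/2\leq\pi(u)_i\leq3R,\ i\in I\}$. Put
\[\sigma:=\frac{\omega}{12D^2},\qquad\rho:=\min\Big\{\frac{\tau}{2\beta},\frac{\sigma}{2M},\frac{\eps}{\beta}\Big\},\qquad\eta:=\min\Big\{\frac{\sigma\rho}{8},\frac{\omega}{8D}\Big\}.\]
With $\theta:=2\tau/\zeta$, the point $(1-\theta)x+\theta x^c$ has its $I$-coordinates in $[2\tau,4R/3]$. Round its preimage to a fixed dyadic grid, changing its image by at most $\tau$. This gives $u^0\in U_\tau$ with $F(u^0)\leq f(x)+\omega$, by \eqref{holder}. The length of $u^0$ is bounded independently of the earlier phases. Run Algorithm \ref{alg} on $U_\tau$, and let $u$ be its output.

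{\bf Step 2.} Suppose that $u$ is not near the boundary, so that $\|\nabla F(u)\|\leq\eta$. Compute a symmetric rational matrix $H$ within $\sigma$ of $\nabla^2F(u)$, and test by symmetric elimination whether its eigenvalues are all at least $2\sigma$.

{\bf Case 1:} They are. Then the eigenvalues of $\nabla^2F$ are at least $\sigma/2$ on the ball of radius $\rho$ about $u$. On its boundary, $F\geq F(u)-\eta\rho+\sigma\rho^2/4>F(u)$. The minimizer $u^*$ of $F$ over the ball is thus a strict local minimizer. By Lemma \ref{lift}, $x^*:=\pi(u^*)$ is a strict local minimizer of \eqref{linp}, and $\|\pi(u)-x^*\|\leq\eps$. At $\pi(u)$, \eqref{mult} gives $|s_i|\leq\eta$ on $I$, while $s_i=+\infty$ off $I$. Hence $\pi(u)$ is an $\eps$-KKT2 point, and we stop.

{\bf Case 2:} They are not. Elimination then gives a rational direction whose unit vector $v$ satisfies $v^\top\nabla^2F(u)v<3\sigma$. The function
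\[g(t):=F(u+tv)-t\nabla F(u)^\top v-\tfrac32\sigma t^2\]
has $g'(0)=0$ and $g''(0)<0$, so Lemma \ref{line} applies. One endpoint of the chord has value at most $F(u)+2D\eta+6\sigma D^2\leq F(u)+3\omega/4$. By comparing approximate values, we replace $u$ by an endpoint and lose at most $\omega$.

{\bf Step 3.} If we have not stopped, $u$ is near the boundary. Let $x':=\pi(u)$. Since $\beta\eta\leq\tau$ and $\|x'\|_\infty\leq R$, we have $x'_i\leq2\tau$ for some $i\in I$. Take the largest $t$ with $x'':=x'+t(x'-x^c)\geq0$. Then $t\leq2\tau/(\zeta-2\tau)\leq3\tau/\zeta$. The point $x''$ is feasible and has smaller support, and $f(x'')\leq f(x')+\omega$ by \eqref{holder}. The next phase starts there.
\end{proof}

\begin{remark}
The theorem assumes no strict complementarity, nondegeneracy or restricted eigenvalue condition. Its running time is polynomial in $\log(1/\lambda_i)$, although for $\lambda=0$ Corollary \ref{cor}(a) would include the NP-hard problem of \cite{az1}.
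\end{remark}

\subsection{Complexity Estimates for Convex and General Families}

The convex case is essentially classical. We include it because the same barrier argument gives the upper bound for all families.

\begin{theorem}\label{convex}
For every $\Gamma$, the problem $\KKT2(\Gamma)$ reduces in polynomial time to a problem in PLS. If $\Gamma$ is convex, it can be solved in polynomial time.
\end{theorem}

\begin{proof}
Use Section \ref{face} with $I=\{1,\dots,n\}$. The case $d=0$ is trivial. Fix $K_0$ such that $|f(x)|\leq K_0$ and $|\partial_if(x)|\leq K_0x_i^{\kappa-1}$ on $(0,2R]^n$. Choose $\theta\leq1/2$ small enough that $x^1:=(1-\theta)x^0+\theta x^c$ has $f(x^1)\leq f(x^0)+\eps/3$, and let $u^0:=\pi^{-1}(x^1)$. For a number $\mu\leq\min\{1,\eps\theta\zeta/(3n)\}$ specified below, put
\[f_\mu(x):=f(x)+\mu\sum_i1/x_i,\qquad F:=f_\mu\circ\pi.\]
Choose $\tau\leq\theta\zeta/2$ with $\mu/(2\tau)>2K_0+1$, and let $\eta:=\min\{\eps/(8R^2),\tau/\beta,1/D\}$.

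{\bf Step 1.} Let $u\in U_\tau$ satisfy $F(u)\leq F(u^0)+\eta$, and let $x:=\pi(u)$. Then $f_\mu(x)\leq f(x^0)+\eps$. This gives \eqref{descent} and $2\tau<x_i\leq R$ for all $i$, so $u$ is not near the boundary.

{\bf Step 2.} Suppose in addition that
\begin{equation}\label{sosp}
\|\nabla F(u)\|\leq\eta,\qquad\lambda_{\min}(\nabla^2F(u))\geq-\eta.
\end{equation}
We show that $x$ is an $\eps$-KKT2 point. Let $t:=\min_ix_i$. From $\nabla f_\mu(x)^\top(x^c-x)=-\nabla F(u)^\top u\geq-1$ we obtain
\[\mu\zeta/t^2\leq\mu n/t+2RnK_0t^{\kappa-1}+1.\]
If $t\leq\sqrt\mu$, multiplying by $t/\zeta$ gives $\mu/t\leq K\mu^{\kappa/2}$, with $K$ independent of $\mu$. Otherwise $\mu/t\leq\sqrt\mu$. We take $\mu$ small enough that $\mu/t\leq\eps/4$ in both cases.

By \eqref{mult}, there is a multiplier with $|s_i-\mu/x_i^2|\leq\eta$ for all $i$. Thus $s_i\geq-\eps$ and $|x_is_i|\leq\eps/4+R\eta\leq\eps$. For $\A v=0$,
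\[v^\top\nabla^2f(x)v\geq-\eta\|v\|^2-\sum_i\frac{2\mu v_i^2}{x_i^3}\geq-\Big(R^2\eta+\frac\eps2\Big)\sum_i\frac{v_i^2}{x_i^2},\]
which is the second-order condition.

{\bf Step 3.} If $\Gamma$ is convex, then so is $F$. By Step 1, the output of Algorithm \ref{alg} satisfies \eqref{sosp}.

In general, let $M\geq1$ bound three derivatives of $F$ on $U_\tau$. Suppose that $u$ is not near the boundary and violates \eqref{sosp}. Take steps of length between $\eta/(4M)$ and $\eta/(2M)$ along an approximate negative gradient, and in both senses along a direction of curvature at most $-\eta/2$ if one is found. By Taylor's formula, one of these trial points reduces $F$ by at least $\eta^3/(100M^2)$.

Now define a local search problem on the points of $U_\tau$ in a fine grid through $u^0$. The cost is a fixed approximation of $F$. The neighbors of $u$ are $u^0$ and those rounded trial points that lie in $U_\tau$. Make the errors in $F$ from rounding and evaluation at most $\eta^3/(1000M^2)$ each. A local optimum then satisfies the hypothesis of Step 1 and \eqref{sosp}.
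\end{proof}

\section{Computational Hardness for All Other Families}

We first prove hardness for quadratic programs under a descent condition. We then show that every family that is neither convex nor steep can imitate these programs.

\subsection{Quadratic Programs with a Descent Condition}

Let $Q$ be a rational quadratic on $\R^N$, let $v^0\in[-1,1]^N$ be rational, and let $\alpha\in(0,1/2]$. An \emph{$\alpha$-solution} is a point $v$ with $\|v\|_\infty\leq1+\alpha$ and $Q(v)\leq Q(v^0)+\alpha$ such that
\begin{equation}\label{boxkkt}
\partial_iQ(v)\leq\alpha\ \text{ if }v_i>-1+\alpha,\qquad\partial_iQ(v)\geq-\alpha\ \text{ if }v_i<1-\alpha.
\end{equation}

\begin{theorem}\label{qp}
Finding an $\alpha$-solution, given $(Q,v^0,\alpha)$, is PLS-hard.
\end{theorem}

Without the condition on $Q(v)$, the problem is CLS-complete \cite{fghs}. The idea is to confine the level set to a neighborhood of a forest of improving moves, which leaves no room for saddle points.

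\begin{proof}
We reduce from local max-cut, which is PLS-complete \cite{sy}. Given symmetric nonnegative integer weights $w_{ij}$ on $k\geq2$ vertices, it asks for $\bar v\in\{-1,1\}^k$ with $\bar v_i\sum_{j\neq i}w_{ij}\bar v_j\leq0$ for all $i$.

{\bf Step 1.} Let $E(v):=2\sum_{i<j}w_{ij}v_iv_j+\sum_iv_i$. The derivative $E_i:=\partial_iE$ does not depend on $v_i$, and is an odd integer at sign vectors. Call $i$ \emph{improving} at $\bar v$ if $\bar v_iE_i(\bar v)>0$. A sign vector with no improving index is a local max-cut.

Call an edge of the cube \emph{open} if its direction is the smallest improving index at one of its ends. The direction of an edge is improving at exactly one end. Hence at most one open edge at a given vertex has a direction that is improving there.

For each $i$, build a separate polynomial-size circuit of NOR gates. It reads the bits $(1+\bar v_j)/2$ for $j\neq i$. Its output gate $o(i)$, which no other gate reads, has value $0$ exactly when the corresponding edge in direction $i$ is open.

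All variables will lie in $[0,4]$. For each $i$ there are variables $\xi_i^-,\xi_i^0,\xi_i^+$, and we write $v_i:=\xi_i^+-\xi_i^-$. For each gate $g$ there are variables $z_g,z'_g$. Put $\ell_g:=1-2a-2a'$ and $r_g:=z_g-z'_g-\ell_g$, where $a,a'$ represent the two inputs of $g$: the variable $\xi_j^+$ represents bit $j$, and $z_{g'}$ represents gate $g'$. Define $Q:=E(v)+T\Pi$, where $T$ is large enough and
\[\Pi:=\sum_i\Big[(\xi_i^-+\xi_i^0+\xi_i^+-1)^2+\xi_i^-\xi_i^++\xi_i^0z_{o(i)}\Big]+\sum_{i<j}\xi_i^0\xi_j^0+\sum_g\big[r_g^2+z_gz_g'\big].\]
The starting point has $(\xi_i^-,\xi_i^0,\xi_i^+)=(0,0,1)$, $z_g=\max\{\ell_g,0\}$ and $z'_g=\max\{-\ell_g,0\}$. There $\Pi=0$.

{\bf Step 2.} Consider an exact KKT point whose value exceeds the starting value by at most one. Every term of $\Pi$ is nonnegative, and hence at most $K/T$. Write $\approx$ for equality up to $KT^{-1/2}$, with $K$ independent of $T$. Then
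\begin{gather*}
\xi_i^-+\xi_i^0+\xi_i^+\approx1,\qquad\min\{\xi_i^-,\xi_i^+\}\approx0,\\
r_g\approx0,\qquad z_g\approx\max\{\ell_g,0\},\qquad z_g'\approx\max\{-\ell_g,0\}.
\end{gather*}
No variable equals $4$. So all partial derivatives of $Q$ are nonnegative, and those of positive variables vanish. With $y_i:=2T(\xi_i^-+\xi_i^0+\xi_i^+-1)$, we have $y_i/T\approx0$ and
\begin{equation}\label{mid}
\frac{\partial Q}{\partial\xi_i^0}=y_i+T\Big(z_{o(i)}+\sum_{j\neq i}\xi_j^0\Big).
\end{equation}

Suppose that $\xi^0_j\approx0$ for all $j\neq i$. Then $v_j\approx\bar v_j\in\{-1,1\}$ and $\xi_j^+\approx(1+\bar v_j)/2$ for these $j$, which determines an edge in direction $i$. By induction through circuit $i$, each $z_g$ is approximately the Boolean value of $g$; the factor $K$ grows by a constant factor per gate. If the edge is not open, then $z_{o(i)}\approx1$. If it is open, then $z'_{o(i)}\geq1/2$. In that case the derivative $T(2r_{o(i)}+z'_{o(i)}+\xi_i^0)$ in $z_{o(i)}$ is positive, and the derivative $T(z_{o(i)}-2r_{o(i)})$ in $z'_{o(i)}$ vanishes. Therefore
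\begin{equation}\label{open}
z_{o(i)}=r_{o(i)}=0\qquad\text{if the edge is open}.
\end{equation}
If $\xi_i^0>0$, then \eqref{mid} vanishes. It follows that $y_i\leq0$, that $\xi_j^0\approx0$ for $j\neq i$, and that $z_{o(i)}\approx0$. Thus the edge is open and \eqref{open} holds.

{\bf Step 3.} We claim that $r_g=0$ for every gate, and argue backwards through each circuit. An output gate $o(i)$ with $\xi_i^0>0$ is covered by \eqref{open}. For any other gate, the residuals of the later gates vanish, so the derivatives in $z_g$ and $z'_g$ are $T(2r_g+z'_g)$ and $T(z_g-2r_g)$. If $r_g>0$, nonnegativity of the second gives $z_g>0$, although the first is positive. If $r_g<0$, nonnegativity of the first gives $z'_g>0$, although the second is positive. This proves the claim. Consequently
\begin{equation}\label{ends}
\frac{\partial Q}{\partial\xi_i^+}=y_i+T\xi_i^-+E_i(v),\qquad\frac{\partial Q}{\partial\xi_i^-}=y_i+T\xi_i^+-E_i(v).
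\end{equation}
If $\xi_i^0\approx0$, one of $\xi_i^\pm$ is approximately $1$. The other then has a positive derivative and vanishes. Hence
\begin{equation}\label{yi}
y_i=-\bar v_iE_i(v)\qquad\text{whenever }\xi_i^0\approx0.
\end{equation}

{\bf Step 4.} We distinguish three cases.

{\bf Case 1:} At least two of the $\xi_i^0$ are positive. By Step 2, all $\xi_j^0\approx0$, so $v\approx\bar v$, and two such indices give open edges at $\bar v$. One of them, say $i$, is not improving. Then \eqref{yi} gives $y_i>0$, contradicting Step 2.

{\bf Case 2:} Exactly one $\xi_i^0$ is positive. Then $y_i=0$ by \eqref{mid} and \eqref{open}, and $E_i(v)$ is close to an odd integer. If $E_i(v)<0$, the second derivative in \eqref{ends} is positive, so $\xi_i^-=0$ and the first is negative. This is impossible, and $E_i(v)>0$ is excluded symmetrically.

{\bf Case 3:} All $\xi_i^0$ vanish, so $v\approx\bar v$. If $\bar v$ has an improving index, let $i$ be the smallest. Its edge is open, and \eqref{mid}, \eqref{open} and \eqref{yi} give $\partial Q/\partial\xi_i^0=y_i<0$, which is impossible.

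Thus $v$ is approximately a local max-cut.

{\bf Step 5.} Rescale the box to $[-1,1]^N$. Given an $\alpha$-solution, declare a bound active if the point is within $\alpha$ of it. The KKT conditions with this active set form a linear system, which the point violates by at most $\alpha$. The least possible violation is the value of a linear program, so it is either zero or at least $1/K$, uniformly over active sets. For $\alpha$ small enough the system is therefore feasible. By Hoffman's bound \cite{hoffman}, it has a solution within $K\alpha$ of the given point. For $\alpha$ small enough, Steps 2--4 apply to this exact KKT point, and the signs of $\xi_i^+-\xi_i^-$ agree at the two points.
\end{proof}

\subsection{Realizing Polynomials over a Nonconvex Family}

Call a polynomial on $\R^d$ \emph{admissible} if it is given as an affine function plus terms $a\,\ell(u)^k$ with rational coefficients, where $\ell$ is linear, $k\in\{2,3,4\}$, and $a>0$ when $k=4$. If all members of $\Gamma$ are 4-concave, only $k=2$ is allowed.

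\begin{proposition}\label{real}
Suppose that $\Gamma$ is not convex. Given an admissible $P$, a rational $u^0\in[-2,2]^d$ and $\delta\in(0,1/2]$, one can construct in polynomial time an instance of $\KKT(\Gamma)$ with unit weights. From any of its solutions one can compute $u\in[-2,2]^d$ such that:
\begin{enumerate}
\item[(a)] $P(u)\leq P(u^0)+\delta$;
\item[(b)] $|\partial_iP(u)|\leq\delta$ whenever $|u_i|\leq2-\delta$;
\item[(c)] if some penalty in $\Gamma$ has bounded derivative near zero, then $\partial_iP(u)\leq\delta$ whenever $u_i\geq-2+\delta$, and $\partial_iP(u)\geq-\delta$ whenever $u_i\leq2-\delta$.
\end{enumerate}
If all members of $\Gamma$ are bounded below, the instance needs no equality constraints.
\end{proposition}

\begin{proof}
{\bf Step 1.} We fix a function $\psi$ of one variable that depends only on $\Gamma$. Some member has a restriction $g_2$ to a rational line, through an interior point of its domain, with $g_2''(0)<0$. If all members are 4-concave, let $\psi:=g_2$.

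Otherwise there is also such a restriction $g_4$ with $g_4''''(0)>0$. For a large integer $l$, the function $\psi(t):=g_4(t)+l^3g_2(t/l)$ satisfies
\[\psi''(0)=g_4''(0)+lg_2''(0)<0,\qquad\psi''''(0)=g_4''''(0)+g_2''''(0)/l>0.\]
After a small rational shift of $t$, also $\psi'''(0)\neq0$. In both cases, $\psi$ is a sum of members of $\Gamma$ with unit weights and affine arguments.

{\bf Step 2.} Let $\psi_j:=\psi^{(j)}(0)/j!$, and define
\[G_2(t):=\psi(t)-\psi_0-\psi_1t,\quad G_3(t):=G_2(t)-\psi_2t^2,\quad G_4(t):=G_3(t)+G_3(-t).\]
Since $\psi_2<0$, each is a sum of copies of $\psi$ and a convex quadratic. Near zero, $G_k(t)=b_kt^k+O(|t|^{k+1})$ and $G_k'(t)=kb_kt^{k-1}+O(|t|^k)$. Here $b_2<0$ and, when $k=3,4$ are allowed, $b_3\neq0$ and $b_4>0$.

Let $\sigma>0$ be small. The affine part of $\sigma P$ and its positive square terms already form a convex quadratic. For any other term $a\ell^k$ of $P$, the equation $b_k\theta^k=\sigma a$ has a real root $\theta$. On the box, $G_k(\theta\ell(u))/\sigma-a\ell(u)^k$ and its gradient are bounded by $K|\theta|^{k+1}/\sigma\leq K\sigma^{1/4}$.

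Fix $\sigma$ small enough. Then replace the roots and $\psi_0,\psi_1,\psi_2$ by close rational approximations, keeping $\psi_2<0$. Summing over the terms gives a function $G$ with
\begin{equation}\label{approx}
|G-\sigma P|\leq\sigma\delta/8,\qquad\|\nabla G-\sigma\nabla P\|_\infty\leq\sigma\delta/8\qquad\text{on }[-2,2]^d.
\end{equation}
It is a convex quadratic plus members of $\Gamma$ with unit weights and affine arguments. On the box, the arguments of its penalties are at least a constant $w_0>0$ that depends only on $\Gamma$.

{\bf Step 3.} Pick a penalty $\varphi_0\in\Gamma$, with bounded derivative near zero if there is one. Introduce the variables $x_i^\pm=\vartheta(2\pm u_i)$, each with penalty $\varphi_0$, where $\vartheta\leq1/5$ is fixed below. For each occurrence of a penalty in $G$, introduce one more variable $x_l$ that equals its argument and carries that penalty.

These relations define an affine map $x=\pi(u)$. Substituting $u_i=(x_i^+-x_i^-)/(2\vartheta)$ turns them into equations $\A x=\bb$, with $\Omega=\pi([-2,2]^d)$ and $\pi(0)>0$. The same substitution in the other terms of $G$ gives an objective of the form \eqref{obj},
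\[f(x)=f_1(x)+\sum_i\big[\varphi_0(x_i^+)+\varphi_0(x_i^-)\big],\qquad f_1\circ\pi=G,\]
where $f_1$ is smooth near $\Omega$. Let $x^0:=\pi(u^0)$.

By Assumption 1(a), $|\varphi_0|\leq K\vartheta^\kappa$ on $[0,5\vartheta]$, and $\vartheta|\varphi_0'|\leq K\vartheta^\kappa$ on $[\vartheta\delta/2,5\vartheta]$, with $K$ independent of $\vartheta$. Under the hypothesis of (c), the second bound holds on all of $[0,5\vartheta]$. Fix $\vartheta$ with $K\vartheta^\kappa\leq\sigma\delta/(16d)$.

Let $\pi_i:=\partial\pi/\partial u_i$, so that $\A\pi_i=0$. Choose $\iota\leq\min\{\vartheta\delta/2,w_0/2\}$ small enough that $f_1$ and all $\pi_i^\top\nabla f_1$ change by at most $\sigma\delta/8$ within $\ell_\infty$-distance $\iota$ of any point of $\Omega$.

{\bf Step 4.} Suppose that all members are bounded below. Then we drop the equations and add $\Lambda\|\A x-\bb\|^2$ to $f$. For $x\geq0$, Hoffman's bound gives $\mathrm{dist}(x,\Omega)\leq K\|\A x-\bb\|$. A convex quadratic lies above its tangent planes, so $f(x)\geq-K(1+\|\A x-\bb\|)$. For $\Lambda$ large enough, every $x\geq0$ whose new objective value is at most $f(x^0)+1$ is therefore within $\iota$ of $\Omega$. The added term is nonnegative, vanishes at $x^0$, and has gradient orthogonal to every $\pi_i$. In either version of the instance, boundedness of $\Omega$ provides a valid $R$.

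{\bf Step 5.} Given a solution $x$ of either version, find $u$ in the box with $\|x-\pi(u)\|_\infty\leq\iota$. By \eqref{approx} and Step 3,
\[|f(x)-\sigma P(u)|\leq3\sigma\delta/8,\qquad|f(x^0)-\sigma P(u^0)|\leq3\sigma\delta/8.\]
Thus \eqref{descent} gives (a) if $\eps\leq\sigma\delta/4$. If $|u_i|\leq2-\delta$, or under the hypothesis of (c), we also have $|\pi_i^\top\nabla f(x)-\sigma\partial_iP(u)|\leq3\sigma\delta/8$. Moreover,
\[\pi_i^\top\nabla f(x)=\pi_i^\top s=\vartheta s_i^+-\vartheta s_i^-+\sum_l(\pi_i)_ls_l,\]
where $s_i^\pm\geq-\eps$ and $|s_l|\leq2\eps/w_0$. If $u_i\geq-2+\delta$, then $x_i^+\geq\vartheta\delta/2$, so $\vartheta s_i^+\leq2\eps/\delta$ and $\pi_i^\top s\leq K\eps$. Symmetrically, $\pi_i^\top s\geq-K\eps$ if $u_i\leq2-\delta$. Taking $\eps$ small enough proves (b) and (c).
\end{proof}

\subsection{Completion of the Dichotomy}

A penalty with finite slope supplies the bounds of the quadratic program directly. When a positive fourth derivative is available, we imitate the bounds by repeated squaring.

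\begin{theorem}\label{hard}
If $\Gamma$ is neither convex nor steep, then $\KKT(\Gamma)$, and hence $\KKT2(\Gamma)$, is PLS-hard with unit weights. If all members are bounded below, no equality constraints are needed.
\end{theorem}

\begin{proof}
Take $(Q,v^0,\alpha)$ as in Theorem \ref{qp}.

{\bf Case 1:} All members are 4-concave. Then some penalty has $\varphi'(0)<+\infty$. The concave function $\varphi''$ is bounded above on $(0,1]$, say by $c$. So $\varphi'(t)-ct$ is nonincreasing there, and $\varphi'$ is bounded near zero. Apply Proposition \ref{real} with $P(u):=Q(u/2)$, $u^0:=2v^0$ and $\delta:=\alpha/2$. By (a) and (c), the point $u/2$ is an $\alpha$-solution.

{\bf Case 2:} Some member is not 4-concave. Multiplying $Q$ and $\alpha$ by the same small factor only strengthens the requirements on a solution. We may therefore assume that $|Q|\leq1/4$ and $\|\nabla Q\|_1\leq1/4$ on $[-2,2]^N$. Let $J$ be the least positive integer with $N3^J(1-\alpha)^{2^J}\leq\alpha/8$, so that $J=O(\log(N/\alpha))$. Put
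\[\nu:=\frac{\alpha}{8N9^J},\qquad\delta:=\frac{\alpha}{2\cdot3^{J+1}}.\]
We use variables $u_{ij}$ for $1\leq i\leq N$ and $0\leq j\leq J$, and write $v_i:=u_{i0}$. Define
\[P(u):=Q(v)+\sum_{i=1}^N\Big[u_{iJ}^2+\nu^{-2}\sum_{j=1}^J(u_{ij}-u_{i,j-1}^2)^2\Big].\]
This polynomial is admissible, since $(y-t^2)^2=y^2+t^4-2yt^2$ and $6yt^2=(y+t)^3+(y-t)^3-2y^3$.

For the starting point, let $u^0_{i0}:=(1-\alpha)v^0_i$, and let $u^0_{ij}$ be $(u^0_{i,j-1})^2$ rounded down to a multiple of $\nu^2$. Then
\[P(u^0)\leq Q(v^0)+\alpha/4+\alpha/8+NJ\nu^2\leq Q(v^0)+\alpha/2.\]
Let $u$ be given by Proposition \ref{real}. By (a), $Q(v)\leq Q(v^0)+\alpha$, and the sum of the brackets is at most one. Hence $|u_{iJ}|\leq1$ and $|u_{ij}-u_{i,j-1}^2|\leq\nu$. Backward induction on $j$ gives $|u_{ij}|\leq1+\nu$. In particular $\|v\|_\infty\leq1+\alpha$, and $\|\nabla P(u)\|_\infty\leq\delta$ by (b).

Fix $i$, and differentiate $P$ along the direction with components $a_0:=1$ and $a_j:=2u_{i,j-1}a_{j-1}$ in the variables $u_{i0},\dots,u_{iJ}$. The residuals $u_{ij}-u_{i,j-1}^2$ have zero derivative in this direction, and $|a_j|\leq3^j$. Therefore
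\begin{equation}\label{force}
|\partial_iQ(v)+\Phi_i|\leq\alpha/2,\qquad\text{where}\quad\Phi_i:=2u_{iJ}a_J=2^{J+1}\prod_{j=0}^Ju_{ij}.
\end{equation}
Every factor with $j\geq1$ is at least $-\nu$. Either all these factors are nonnegative, so that $v_i\Phi_i\geq0$, or one has absolute value at most $\nu$, so that $|\Phi_i|\leq2\cdot3^J\nu\leq\alpha/2$. Forward induction also gives $|u_{ij}-v_i^{2^j}|\leq(3^j-1)\nu/2$. Hence, if $|v_i|\leq1-\alpha$,
\[|\Phi_i|\leq2\cdot3^J\big((1-\alpha)^{2^J}+3^J\nu\big)\leq\alpha/2.\]
It follows that $\Phi_i\geq-\alpha/2$ when $v_i>-1+\alpha$, and $\Phi_i\leq\alpha/2$ when $v_i<1-\alpha$. Together with \eqref{force}, this gives \eqref{boxkkt}. Thus $v$ is an $\alpha$-solution.
\end{proof}

\begin{remark}
SCAD and MCP are piecewise quadratic and only $C^1$, so Theorem \ref{main} does not cover them as stated. Case 1 still applies. For a single penalty, Proposition \ref{real}(a) and (c) use only that it is $C^1$, has bounded derivative near zero, and is smooth and computable near one point where its second derivative is negative. Hence the first-order problem for a convex quadratic plus SCAD or MCP, with fixed rational parameters, is PLS-hard over $x\geq0$.
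\end{remark}

\begin{remark}
With equality constraints, Case 1 uses \eqref{descent} only to bound $Q(v)$. By \cite{fghs}, the families in that case therefore remain CLS-hard if \eqref{descent} is dropped. The reductions use tolerances that are exponentially small relative to the data, so they are consistent with the approximation schemes of \cite{hly}.
\end{remark}

\section{Conclusion}

We have classified the losses and penalties for which the perturbed optimality conditions of \cite{hly} can be reached from a given point in polynomial time. Unless PLS can be solved in polynomial time, they are exactly the convex families and the steep families. For the latter, a strict local minimizer can be approximated at the same cost.

The algorithm relies on the ellipsoid method, and we make no claim about its practical speed. It would be useful to obtain the same guarantee from an interior trust-region method. The classification allows losses of several variables, but only separable singularities on the boundary. Joint singularities, such as those of group and spectral penalties, are not covered.

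\end{document}
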